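# A short proof of mod 2 Seiberg–Witten rigidity for spin families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Konno and Nakamura proved that the mod 2 Seiberg–Witten invariant of a family of spin 4-manifolds depends only on the index of the linearised equations. We give a proof consisting of one orthogonal projection and one straight-line homotopy. It identifies the invariant with the mod 2 Euler number of an explicit vector bundle. Evaluating this number recovers Baraglia's formula for the invariant and the 10/8-type inequality for families.

## 1. Introduction

Let $B$ be a closed connected smooth manifold of dimension $n$. A *spin family* is a smooth fibre bundle $X\to B$ whose fibre is a closed connected oriented 4-manifold $M$, together with a spin structure on the vertical tangent bundle. Put
$$a=-\operatorname{sign}(M)/16\in\mathbb Z,\qquad b=b_+(M),\qquad G=\mathrm{Pin}(2)=S^1\cup jS^1\subset\mathbb H .$$

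The fibrewise Dirac operators have a quaternionic index bundle $\operatorname{ind}D$ of virtual rank $a$. The self-dual harmonic 2-forms give a real bundle $H^+\to B$ of rank $b$. The group $G$ acts on the first by scalar multiplication, and on the second through the sign character $G\to G/S^1=\{\pm1\}$. Set
$$\alpha(X)=[\operatorname{ind}D]-[H^+]\in KO_G(B).$$
We consider families with
$$b_1(M)=0,\qquad b\ge n+2,\qquad b=n+4a-1. \tag{1}$$
The last condition says that the parametrised moduli space has expected dimension zero. Its mod 2 count is the families Seiberg–Witten invariant $FSW(X)\in\mathbb Z/2$. Note that (1) forces $a\ge1$.

**Theorem 1** (Kato–Konno–Nakamura [KKN, Theorem 1.1]). *Let $X_1,X_2$ be spin families over $B$ satisfying (1), possibly with different fibres. If $\alpha(X_1)=\alpha(X_2)$, then $FSW(X_1)=FSW(X_2)$.*

The following sharper statement is a case of Baraglia's computation for spin families.

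**Theorem 2** (Baraglia [Ba2]). *For a spin family satisfying (1),*
$$FSW(X)=\begin{cases}\langle w_n(H^+),[B]\rangle&\text{if }a=1,\\ 0&\text{if }a\ge2.\end{cases}$$

### Earlier proofs

Rigidity results of this kind begin with the theorem of Morgan and Szabó on homotopy K3 surfaces [MS]. I know of two proofs of Theorem 1.

* The proof in [KKN] follows ideas of Li [Li] and Bauer [Bau]. It uses equivariant CW structures, the equivariant Freudenthal theorem, and the classification of equivariant maps by obstruction classes in Bredon cohomology. It then shows that restriction from $G$ to $S^1$ makes the difference class of two maps even. To obtain a value of the invariant, it also needs a gluing theorem and the invariant of the K3 surface.
* The proof in [Ba2] constructs a $G$-equivariant refinement of the invariant and computes it from a product formula, which is proved by localisation in equivariant cohomology. That paper also treats $b_1>0$ and higher-dimensional moduli spaces, which we do not consider.

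For a single manifold with $b_+\ge3$, Adachi [A] has reproved Baraglia's computation using the determinant line bundle of a $K$-theoretic invariant.

### What is new

The contribution of this note is the proof, and specifically Proposition 3 below.

The invariant counts $S^1$-orbits of solutions of an equation $f=e$, where $f$ is a $G$-map of sphere bundles and $je=-e$. We instead count $G$-orbits of solutions of $f\in\mathbb Re$. These are the zeros of a $G$-map into a *vector* bundle, and that map does not vanish on the reducible locus. We may therefore deform it linearly, keeping it fixed on that locus, to a map that does not involve $f$.

Zeros of equivariant homotopies were used in [Li] to study the difference of two invariants. Projecting away $e$ lets us compute the invariant itself. Beyond the definition of the invariant, our proof of Theorem 1 uses only ordinary mod 2 intersection theory and basic facts about vector bundles. It needs no equivariant obstruction theory, equivariant cohomology, Freudenthal theorem, or gluing or product formula.

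Section 2 recalls the definitions and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, deduces Theorem 2 and the 10/8-type inequality.

## 2. Definitions

### Counting zeros

Let $Y$ be a smooth manifold without boundary. Let $s$ be a continuous section, with compact zero set, of a real vector bundle $\mathcal V\to Y$ of rank $\dim Y$. Perturb $s$ on a compact set so that it is smooth near its zeros and transverse to zero, and let $\#s\in\mathbb Z/2$ be the number of zeros. We use three standard facts.

* The number $\#s$ depends only on the restriction of $s$ to a neighbourhood of its zero set.
* It is unchanged by a homotopy whose zero set in $[0,1]\times Y$ is compact. This is because a compact 1-manifold has an even number of boundary points.
* If $Y$ is closed, then $\#s$ is the mod 2 Euler number $\langle w_{\rm top}(\mathcal V),[Y]\rangle$.

Suppose that $G$ acts freely on a manifold $Z$ over $B$ and that $V\to B$ is a $G$-vector bundle. Then fibrewise $G$-maps $Z\to V$ are the same as sections of the ordinary vector bundle
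$$\widetilde V=(Z\times_BV)/G\longrightarrow Z/G .$$
The same holds for $S^1$. All perturbations below are made on such quotients, so only ordinary transversality is involved.

### The invariant

For a spin family with $b_1(M)=0$, the Bauer–Furuta finite-dimensional approximation ([BF]; for families see [BK, §2] and [KKN, §2]) gives the following data:

* quaternionic bundles $E,E'$ over $B$ with $[E]-[E']=[\operatorname{ind}D]$;
* real bundles $U$ and $H\cong H^+$ over $B$, on which $G$ acts by the sign character;
* a continuous fibrewise $G$-map $S^{E\oplus U}\to S^{E'\oplus H\oplus U}$ of fibrewise one-point compactifications, which restricts to the inclusion on $S^U$.

The last property holds because, when the spinor vanishes, the monopole map is the linear map $d^*+d^+$. This is injective with cokernel $H^+$.

Choose invariant metrics and put $W=U\oplus\mathbb R$, with $G$ acting trivially on $\mathbb R$. By stereographic projection, the approximation becomes a fibrewise $G$-map of unit sphere bundles
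$$f:\Sigma=S(E\oplus W)\longrightarrow S(E'\oplus H\oplus W),\qquad f(y)=y\ \text{ for }y\in S(W). \tag{2}$$
Here $\operatorname{rank}_{\mathbb H}E-\operatorname{rank}_{\mathbb H}E'=a$ and $\operatorname{rank}H=b$. The manifold $\Sigma$ is compact, and $G$ acts freely on $\Sigma^*=\Sigma\setminus S(W)$.

Assume that $a\ge1$ and $b=n+4a-1$. Since $b>n$, the bundle $H$ has a smooth unit section $e$. By (2), the solution set of $f=e$ is a compact $S^1$-invariant subset of $\Sigma^*$. The equation $b=n+4a-1$ says that $\Sigma^*/S^1$ has the same dimension as the fibres of the target. Define
$$N(f,e)=\text{the number of $S^1$-orbits of solutions of }f=e\pmod 2,$$
counted after a perturbation over $\Sigma^*/S^1$ that makes $f$ transverse to $e$.

Since $b\ge n+2$, any two unit sections of $H$ are homotopic, so the count does not depend on $e$. It is also unchanged by *stabilisation*, which adds a quaternionic bundle $Q$ to both $E$ and $E'$ and smashes $f$ with the identity of $S^Q$. Indeed, this changes neither the solutions nor their transversality.

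For a family satisfying (1), the invariant is
$$FSW(X)=N(f,e).$$
This is the mod 2 degree by which it is defined in [KKN, §2]; see also [BK, §2]. Those papers allow a section of $H\oplus U$ that avoids $U$ in place of $e$. Such a section is homotopic, in the complement of $U$, to a unit section of $H$, so the count is the same.

This definition is our only input from gauge theory.

## 3. Proof of rigidity

Write $H=\mathbb Re\oplus K$ as an orthogonal sum, and put
$$P=S(E)/G.$$
This is a closed manifold. The equation $b=n+4a-1$ says that its dimension equals the real rank of $E'\oplus K$.

**Proposition 3.** *Let $f$ be any continuous fibrewise $G$-map of the form (2), with $a\ge1$ and $b=n+4a-1$. Then $N(f,e)$ is the mod 2 Euler number of the bundle $\widetilde{E'}\oplus\widetilde K\to P$. In particular, it does not depend on $f$.*

*Proof.* **Step 1: project away $e$.** Let $V=E'\oplus K\oplus W$ be the orthogonal complement of $e$, and define
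$$\bar f=f-\langle f,e\rangle e:\ \Sigma\longrightarrow V .$$
This is a $G$-map, because $G$ preserves the line bundle $\mathbb Re$. Since $|f|=1$, it vanishes exactly where $f=\pm e$. It therefore gives a section of $\widetilde V\to\Sigma^*/G$ with compact zero set.

Consider the $S^1$-invariant open set $\Omega=\{\langle f,e\rangle>0\}\subset\Sigma^*$. Since $je=-e$, we have $j\Omega=\{\langle f,e\rangle<0\}$, which is disjoint from $\Omega$. Hence $\Omega/S^1$ embeds in $\Sigma^*/G$ as an open set containing all the zeros of $\bar f$.

On $\Omega$, the map $f$ takes values in the open hemisphere centred at $e$. Orthogonal projection is an $S^1$-equivariant diffeomorphism from this hemisphere to the open unit ball of $V$, and it turns the equation $f=e$ into $\bar f=0$. Thus
$$N(f,e)=\#\bar f ,$$
where the right side is counted on $\Sigma^*/G$.

**Step 2: deform linearly.** Choose a smooth section of $\widetilde{E'}\oplus\widetilde K\to P$ transverse to zero, and view it as a $G$-map $s:S(E)\to E'\oplus K$. For $(\phi,y)\in S(E\oplus W)$, put
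$$g(\phi,y)=\bigl(|\phi|\,s(\phi/|\phi|),\ y\bigr)\in(E'\oplus K)\oplus W=V,$$
where the first entry is $0$ if $\phi=0$. This is a continuous $G$-map, smooth on $\Sigma^*$. Its zeros are the points $(\phi,0)$ with $s(\phi)=0$, and they are transverse. Hence $\#g=\#s$.

Both $\bar f$ and $g$ restrict to the inclusion on $S(W)$. So does
$$(1-t)\bar f+tg,\qquad 0\le t\le1 .$$
The zero set of this $G$-equivariant homotopy is closed in $[0,1]\times\Sigma$ and misses $[0,1]\times S(W)$. It is therefore a compact subset of $[0,1]\times\Sigma^*$. Homotopy invariance on $\Sigma^*/G$ gives
$$N(f,e)=\#\bar f=\#g=\#s. \qquad\blacksquare$$

*Proof of Theorem 1.* Take approximations $f_1,f_2$ for the two families. Since $G$ acts trivially on $B$, every $G$-vector bundle splits canonically into isotypic parts. So $\alpha(X_1)=\alpha(X_2)$ gives
$$[H_1]=[H_2]\ \text{ in }KO(B),\qquad E_1\oplus E_2'\oplus Q\cong E_2\oplus E_1'\oplus Q$$
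for some quaternionic bundle $Q$.

Stably isomorphic real bundles of rank greater than $\dim B$ are isomorphic, so $H_1\cong H_2$. Stabilise $f_1$ by $E_2'\oplus Q$ and $f_2$ by $E_1'\oplus Q$. The two maps now have the same bundles $E,E',H$, and we use the same section $e$ for both. By Proposition 3, both invariants equal the Euler number of the same bundle. $\blacksquare$

## 4. The value of the invariant

All cohomology has $\mathbb Z/2$ coefficients. The relation $u^3=0$ below is well known, and is applied to Euler classes of $H^+$ in a similar way in [Ba1, §5]. We include its proof.

*Proof of Theorem 2.* We evaluate the Euler number in Proposition 3. Let $\pi:P\to B$ be the projection. Let $\lambda\to P$ be the real line bundle associated with the sign character, and put $u=w_1(\lambda)$.

We first show that $u^3=0$. The conjugation action of $G$ on $\operatorname{Im}\mathbb H=\mathbb Ri\oplus\mathbb Cj$ gives a bundle $\lambda\oplus\nu$ over $P$, with $\nu$ of rank 2. This action extends to $\mathrm{Sp}(1)$. The bundle is therefore pulled back from $B\mathrm{Sp}(1)=\mathbb HP^\infty$, which has no cohomology in degrees 1, 2 and 3. Hence $(1+u)\,w(\nu)=1$, and so $u^3=w_3(\nu)=0$.

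We have $\widetilde K=\pi^*K\otimes\lambda$ and $w(K)=w(H)$. Since $K$ has rank $n+4a-2$,
$$w_{\rm top}(\widetilde K)=\sum_{i=0}^{n}\pi^*w_i(H)\,u^{\,n-i+4a-2}.$$
If $a\ge2$, every term vanishes, so $N(f,e)=0$.

If $a=1$, only the term $\pi^*w_n(H)\,u^2$ remains. Let $q=\operatorname{rank}_{\mathbb H}E'$, and let $P_0=S(\mathbb H^{q+1})/G$ be a fibre of $\pi$. Since $w_n(H)$ has top degree on $B$,
$$N(f,e)=\langle w_n(H),[B]\rangle\cdot\langle u^2\,w_{4q}(\widetilde{E'}),[P_0]\rangle .$$
The coordinate projection $\mathbb H^{q+1}\to\mathbb H^q$ gives a transverse section of $\widetilde{E'}|_{P_0}$ with zero set $S(\mathbb H)/G=\mathbb RP^2$. On this zero set $\lambda$ is nontrivial, because its double cover is $S(\mathbb H)/S^1=S^2$. The second factor is therefore $\langle u^2,[\mathbb RP^2]\rangle=1$. $\blacksquare$

For $B$ a point and $a=1$, this is the Morgan–Szabó theorem. The calculation applies to every map allowed in Proposition 3, whether or not it comes from a family. We can therefore use the device of enlarging the target, as in [FKM] and [KKN], to obtain the following case of the constraints in [Ba1, §5].

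**Corollary 4.** *If a spin family over $B$ has $b_1(M)=0$, $\operatorname{sign}(M)<0$ and $w_n(H^+)\ne0$, then $b_+(M)\ge n+3$.*

*Proof.* Suppose that $b\le n+2$. In the target of (2), enlarge $E'$ to $E'\oplus\mathbb H^{a-1}$ and $H$ to $H\oplus\mathbb R^{n+3-b}$, with the sign action on the new real summand. Composing $f$ with the inclusion gives a map $f'$ of the form (2), with $a$ and $b$ replaced by $1$ and $n+3$.

The map $f'$ misses a constant unit section $e$ of the new real summand, so $N(f',e)=0$. But the calculation above gives $N(f',e)=\langle w_n(H^+),[B]\rangle=1$, a contradiction. $\blacksquare$

For example, let $B=T^n$ and $H^+\cong\xi_n\oplus\mathbb R^c$, where $\xi_n$ is the sum of the Möbius bundles pulled back from the $n$ circle factors. Then $w_n(H^+)\neq0$. Theorem 2 and Corollary 4 thus give the non-vanishing theorem and the 10/8-type inequality for spin families in [KKN, §4], without the assumption made there that the Dirac index bundle is trivial.
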